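\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\sd}{\mathsf{b}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Convergence rates for the blob method]{Optimal order convergence of the blob method for inhomogeneous diffusion, with applications to sampling}
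\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blob method of Craig, Elamvazhuthi, Haberland, and Turanova approximates the weighted porous medium equation by $N$ deterministic particles of width $\ep$. Their convergence theorem gives no rate, needs a log-concave weight, and needs $N$ exponentially large in $1/\ep$. We remove these three restrictions for radially nonincreasing mollifiers and $W^{2,\infty}$ weights.

On $\Rd$, the regularized flow converges in Wasserstein distance at the optimal rate $O(\ep)$, in every dimension and for every initial density with finite energy and second moment. Particles add an error $O((N\ep^d)^{-1/2})$ to the error in the initial data. This holds for independent samples, for all configurations outside a set of exponentially small volume, and for grids in one dimension. On bounded convex domains we obtain the rate $O(\ep^{1/2})$ and, for the sampling problem, an algebraic rate that is uniform in time. The proof writes the interaction force as the divergence of a positive semidefinite stress tensor, whose deviation from the local pressure enters the transport estimate only quadratically.
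\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In sampling and in multi-agent coverage, one wants to place $N$ points so that their empirical measure is close to a target density $\bar\rho$ on a domain $\Omega\subseteq\Rd$. One way to do so is to discretize, by particles, a diffusion whose equilibrium is $\bar\rho$. Craig, Elamvazhuthi, Haberland, and Turanova \cite{CEHT} proposed a deterministic method of this kind, based on the \emph{weighted porous medium equation}
\begin{equation}\tag{WPME}\label{pde}
\partial_t\rho=\nabla\cdot\Big(\frac{\bar\rho}{2}\nabla\Big(\frac{\rho^2}{\bar\rho^2}\Big)+\rho\nabla V\Big),\qquad \rho(0)=\rho_0,
\end{equation}
with no flux through $\partial\Omega$. The same particle system describes the training of a two-layer neural network with radial basis functions. This paper estimates the error of the method and determines how many particles it needs.

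\subsection{Particle approximation of (\ref{pde})}
Let $\zeta_\ep=\ep^{-d}\zeta(\cdot/\ep)$ be a mollifier, and let $V_k$ be a convex potential that penalizes leaving $\Omega$. The method follows the Wasserstein gradient flow of
\[
\F_{\ep,k}(\mu)=\frac12\int\frac{(\zeta_\ep*\mu)^2}{\bar\rho}\,dx+\int(\zeta_\ep*V+V_k)\,d\mu ,
\]
which is
\begin{equation}\tag{WPME$_{\ep,k}$}\label{reg}
\partial_t\mu+\nabla\cdot(\mu v)=0,\qquad v=-\nabla\zeta_\ep*\Big(\frac{\zeta_\ep*\mu}{\bar\rho}\Big)-\nabla\zeta_\ep*V-\nabla V_k .
\end{equation}
For $\mu_0=\sum_{i=1}^Nm^i\delta_{X^i_0}$, this is the system of ordinary differential equations $\dot X^i=v(X^i)$.

The main theorem of \cite{CEHT} assumes that $\bar\rho$ is log-concave on $\Omega$. It states that solutions of (\ref{reg}) converge to the solution of (\ref{pde}) as $k\to\infty$, along some unspecified sequence $\ep(k)\to0$. The extension to particles \cite[Theorem 1.2]{CEHT} requires an initial error $o(\exp(-C\ep^{-d-2}))$.

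The other closely related works treat $\bar\rho\equiv1$. Lions and Mas-Gallic \cite{LM} proved convergence as $\ep\to0$ by means of an $H^1$ bound coming from the entropy. This was extended, without rates, in \cite{CCP,BE,CEW,CJT}. The first rates are due to Amassad and Zhou \cite{AZ}: $\ep^{1/2}$ in one dimension (see also \cite{CEFS}) and a smaller power of $\ep$ in general dimension. Carrillo, Gwiazda, and Skrzeczkowski \cite{CGS} reached the rate $\ep$ for $d=1$ and interaction kernels that are convex on the half-line, a class that excludes smooth kernels.

For particles, Oelschl\"ager \cite{Oel} proved convergence to regular positive solutions in the regime $N\ep^d\to\infty$, and to weak solutions when $d=1$. Kim and Park \cite{KP} recently treated the regime $N\ep^d\to\infty$ for all exponents $m\ge2$, allowing noise. They bound a modulated free energy, which for $m=2$ contains the \emph{squared} $L^2$ error, by $C(\ep+(N\ep^d)^{-1/2})$, provided that the limiting pressure has a bounded Hessian. They reach compactly supported data without a rate, by choosing viscosities and initial data that depend on $N$. For a different scheme, approximating the heat equation with smooth positive data, rates that are uniform in time were proved in \cite{ABPR}.

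Our estimates hold in every dimension and require no smoothness or positivity of the limit, so free boundaries are allowed.

\subsection{Assumptions}
Throughout, $0<\ep\le1$, and we assume the following.
\begin{itemize}
\item[(D)] $\Omega$ is open and convex and satisfies a uniform interior cone condition. (The cone condition is automatic if $\Omega$ is bounded or $\Omega=\Rd$.)
\item[(M)] $\zeta\in C^2(\Rd)$ is a radially nonincreasing probability density, and $\zeta,\nabla\zeta,D^2\zeta$ decay faster than any power.
\item[(T)] $\bar\rho\in W^{2,\infty}(\Rd)$ and $\inf\bar\rho>0$.
\item[(V)] $V\in W^{2,\infty}(\Rd)$.
\item[(C)] $V_k\ge0$ is convex and vanishes on $\Omega$, $\nabla V_k$ is Lipschitz with constant $\Lambda_k$, and $V_k\to+\infty$ locally uniformly outside $\overline\Omega$.
\item[(I)] $\rho_0\in\PP_2(\Rd)\cap L^2(\Rd)$ vanishes outside $\Omega$.
\end{itemize}
We do not assume log-concavity. Condition (I) describes the same initial data as in \cite{CEHT}. The radial monotonicity and rapid decay of $\zeta$, the two-sided bounds on $D^2\bar\rho$ and $D^2V$, and the cone condition are additional to the hypotheses of \cite{CEHT}. Gaussians and the usual compactly supported mollifiers satisfy (M). For mollifiers that are merely even, see Remark \ref{rem:even}.

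Let $\delta_\Omega(x)=\operatorname{dist}(x,\Omega)$. For bounded $\Omega$, let $\ell_k\in(0,1]$ be any number such that
\begin{equation}\label{ell}
V_k(x)\ge\ell_k^{-2}\delta_\Omega(x)^2\quad\text{whenever }\ell_k\le\delta_\Omega(x)\le1 .
\end{equation}
By (C), such numbers exist for large $k$ and can be chosen to tend to zero. For $V_k=\frac k2\delta_\Omega^2$, we have $\Lambda_k=k$ and $\ell_k=\sqrt{2/k}$.

Constants $C,c>0$ depend only on $d,\zeta,\bar\rho,V,\Omega$ and on upper bounds for $\|\rho_0\|_2$, for the second moment $M_2(\rho_0)$, and, where it is assumed finite, for $\|\rho_0\|_\infty$. We write $C_T$ for a constant of the form $Ce^{CT}$.

\subsection{Main results}
Weak solutions are defined in Definition \ref{def:weak}. In the log-concave setting of \cite{CEHT}, they are the gradient flows considered there, by \cite[Proposition 3.10]{CEHT}.

\begin{thm}[rate of convergence of gradient flows]\label{thm:main}
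Equation (\ref{pde}) has a unique weak solution $\rho$. Let $\mu$ solve (\ref{reg}) with $\mu_0=\rho_0$, and let $T>0$.
\begin{enumerate}[(i)]
\item If $\Omega=\Rd$, then
\[ \sup_{t\le T}W_1(\mu_t,\rho_t)\le C_T\,\ep . \]
If $\bar\rho$ is constant, the same bound holds for $W_2$.
\item If $\Omega$ is bounded, $\rho_0\in L^\infty$, and $\ep^2\Lambda_k\le1$, then
\[ \sup_{t\le T}W_1(\mu_t,\rho_t)\le C_T\,(\ep+\ell_k)^{1/2}. \]
\item For general $\Omega$ and $\rho_0$, we have $\sup_{t\le T}W_1(\mu_t,\rho_t)\to0$ along every sequence $k\to\infty$, $\ep\to0$ with $\ep^2\Lambda_k\le1$.
\end{enumerate}
\end{thm}

With $V_k=\frac k2\delta_\Omega^2$ and $k=\lfloor\ep^{-2}\rfloor$, the rate in (ii) is $\ep^{1/2}$. To treat other initial data, set
\[
\D(\mu,\nu)^2=\min_{\gamma}\int\min\{|x-y|,1\}^2\,d\gamma,\qquad
\B=1+\|\zeta_\ep*\mu_0\|_2^2+\int V_k\,d\mu_0+M_2(\mu_0),
\]
where $\gamma$ ranges over couplings of $\mu$ and $\nu$. The distance $\D$ metrizes narrow convergence. Applying the Cauchy--Schwarz inequality on $\{|x-y|>1\}$ gives
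\begin{equation}\label{DW}
\D\le W_2,\qquad W_1(\mu,\nu)\le\big(1+M_2(\mu)^{1/2}+M_2(\nu)^{1/2}\big)\D(\mu,\nu).
\end{equation}

\begin{thm}[rate of convergence with particle initial data]\label{thm:part}
In the setting of Theorem \ref{thm:main}(i), let $\err=\ep$. In the setting of (ii), let $\err=(\ep+\ell_k)^{1/2}$. Let $\mu$ solve (\ref{reg}) with initial data $\mu_0$ as follows.
\begin{enumerate}[(a)]
\item Let $\mu_0=\frac1N\sum_i\delta_{X_0^i}$, where the $X_0^i$ are independent with law $\rho_0$ and $N\ep^d\ge1$. Then
\[
\EE\sup_{t\le T}W_1(\mu_t,\rho_t)\le C_T\Big(\big(\EE\,\D(\mu_0,\rho_0)^2\big)^{1/2}+\err+(N\ep^d)^{-1/2}\Big).
\]
\item For each $H\ge0$ there is a set $\mathcal N\subset\R^{dN}$, independent of $\rho_0$ and of Lebesgue measure at most $e^{-NH}$, with the following property. For every $X_0\notin\mathcal N$ and $\mu_0=\frac1N\sum_i\delta_{X_0^i}$,
\[
\sup_{t\le T}\D(\mu_t,\rho_t)\le C_T\Big(\D(\mu_0,\rho_0)+\err\sqrt\B+(N\ep^d)^{-1/2}+\ep\sqrt H\Big).
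\]
\item Let $d=1$, $M_0\ge1$, and $0<h\le1/(6M_0)$. If $\mu_0\in\PP_2(\R)$ satisfies $\mu_0(J)\le M_0(|J|+h)$ for all intervals $J$, then
\[
\sup_{t\le T}\D(\mu_t,\rho_t)\le C_T\Big(\D(\mu_0,\rho_0)+\err\sqrt{\B+M_0}+(M_0h/\ep)^{1/2}\Big).
\]
\end{enumerate}
\end{thm}

By (a), the method converges whenever $\err\to0$ and $N\ep^d\to\infty$. For compactly supported $\rho_0$, Fournier and Guillin \cite[Theorem 1]{FG} give
\begin{equation}\label{FG}
\EE\,W_2(\mu_0,\rho_0)^2\le CN^{-1/2},\quad CN^{-1/2}\log(1+N),\quad CN^{-2/d}
\end{equation}
for $d\le3$, $d=4$, and $d\ge5$, respectively, with $C$ depending on the support. For such data on $\Rd$ with $d\ge2$, the choice $\ep=N^{-1/(d+2)}$ therefore gives the error $O(N^{-1/(d+2)})$.

Part (b) applies to any configuration after a small random perturbation. If each particle is moved independently and uniformly within a cube of side $\sigma\le1$, then (b) holds with $H=1+d\log(1/\sigma)$, with probability at least $1-e^{-N}$. Part (c) covers the weighted grids of \cite{CEHT} for bounded $\rho_0$. It gives convergence for every spacing $h=o(\ep)$, which includes the relation $\ep\sim h^{0.99}$ used in their simulations.

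Convergence that is global in time was left open in \cite{CEHT}. We obtain it for the sampling problem. The condition on $\bar\rho$ outside a ball concerns only how the target is extended beyond $\Omega$.

\begin{cor}[uniform in time convergence]\label{cor:long}
Let $\Omega$ be bounded, $V=0$, $\rho_0\in L^\infty$, and $\int_\Omega\bar\rho=1$, and let $\bar\rho$ be constant outside some ball. Take $V_k=\frac k2\delta_\Omega^2$ with $2\le k\le\ep^{-2}$. There is $\alpha>0$ such that the particles of Theorem \ref{thm:part}(a) satisfy
\[
\EE\sup_{t\ge0}W_1(\mu_t,\rho_t)\le C\Big(\frac1k+\frac1{N\ep^d}\Big)^{\alpha},\qquad\text{while}\qquad W_1(\rho_t,\bar\rho\one_\Omega)\le Ce^{-ct}.
\]
For $\mu_0=\rho_0$, the same holds without the term $1/(N\ep^d)$.
\end{cor}

Finally, the rate in Theorem \ref{thm:main}(i) is optimal. So are the conditions $N\ep^d\to\infty$ and $H=o(\ep^{-2})$ under which Theorem \ref{thm:part}(b) gives convergence.

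\begin{prop}[sharpness]\label{prop:sharp}
Let $\Omega=\Rd$, $\bar\rho=1$, and $V=0$.
\begin{enumerate}[(i)]
\item For each $\ep$ there is a density $\mu_0=\rho_0$, with supremum and support bounded independently of $\ep$, such that $\sup_{t\le1}W_1(\mu_t,\rho_t)\ge c\ep$.
\item Let $\zeta$ be supported in the unit ball, $m\in\mathbb N$, and $\ep=1/n\to0$. There are a bounded density $\rho_0$ and sets of configurations on which $\B\le C$ and $\D(\mu_0,\rho_0)\le C\ep$, but $\D(\mu_1,\rho_1)\ge c$ for large $n$. These sets can be chosen with $N\ep^d=m^d$ and volume at least $e^{-CN}$, or with $N$ arbitrarily large and volume at least $e^{-CN/\ep^2}$.
\end{enumerate}
\end{prop}

\subsection{Outline of approach and future directions}
Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:stress}, we mollify $\mu$ once more, at a scale comparable to $\ep$, to obtain a density $U$. We write the force on $U$ as the divergence of a stress $S$ that is both positive semidefinite and close to $\frac12U^2I$. The classical stress of Irving and Kirkwood \cite{IK} has the first property, and a commutator expansion as in \cite{LM,CCP} gives a stress with the second. The main new step is to glue the two without changing the divergence.

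In Section \ref{sec:stab}, we differentiate the transport distance from $U$ to $\rho$, a strategy used for related limits in \cite{AZ,DMS,CGS}. Because $S$ is positive, McCann's argument for displacement convexity \cite{McC} applies to it, and the terms of first order in $S-\frac12U^2I$ cancel. The remaining error is $\ep^2\|\zeta_\ep*\mu\|_{H^1}^2$. Truncating the cost, as in partial transport \cite{Fig}, lets us dispense with log-concavity.

Section \ref{sec:H1} bounds this $H^1$ norm. For densities, the argument is that of \cite{LM} and \cite[Theorem 4.1]{CEHT}. For particles, we use a pathwise form of the $N$-particle entropy estimate, whose self-interaction term $(N\ep^{d+2})^{-1}$ also appears in \cite{KP}; see also \cite{Oel}. Section \ref{sec:conv} proves the convergence results, and Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}.

Several questions remain open. We do not claim that the exponent $1/2$ in Theorem \ref{thm:main}(ii), or the exponent of $N\ep^d$, is optimal. The simulations in \cite{CEHT} suggest a rate closer to first order on an interval. We do not treat confinement stiffer than $\Lambda_k=\ep^{-2}$. For $d\ge2$ we need equal masses, and we do not know whether an unperturbed grid avoids the set $\mathcal N$.

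\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notation}
We write $a=1/\bar\rho$, $u=\zeta_\ep*\mu$, and $\langle x\rangle=(1+|x|^2)^{1/2}$, and we identify densities with measures. For a matrix field $S$, we set $(\nabla\cdot S)_i=\sum_j\partial_jS_{ij}$, and $S\ge0$ means that its symmetric part is positive semidefinite. Unless stated otherwise, the Hessian of a semiconcave function is its Alexandrov Hessian.

\subsection{Gradient flows and weak solutions}
The velocity in (\ref{reg}) is Lipschitz in $x$, and Lipschitz in $\mu$ with respect to $W_1$. Hence each $\mu_0\in\PP_2(\Rd)$ generates a unique solution, which is transported along characteristics and satisfies $\frac d{dt}\F_{\ep,k}(\mu_t)=-\int|v|^2d\mu_t$. Therefore
\begin{equation}\label{energy}
\|u_t\|_2^2+\int V_k\,d\mu_t+\int_0^\infty\!\!\int|v|^2\,d\mu\,dt\le C\B,\qquad M_2(\mu_t)\le C(1+t)\B .
\end{equation}

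\begin{defn}[weak solution]\label{def:weak}
A weak solution of (\ref{pde}) on $[0,T]$ is a $W_2$-continuous curve of probability densities $\rho\in L^\infty_tL^2_x\cap L^1_tL^\infty_x$ that starts at $\rho_0$, vanishes outside $\Omega$, and has the following properties. For a.e.\ $t$, the function $P=\frac12a\rho^2$ belongs to $W^{1,1}(\Omega)$. Moreover, $\partial_t\rho+\nabla\cdot(\rho w)=0$ in distributions on $(0,T)\times\Rd$, where
\begin{equation}\label{flux0}
\rho w=-\nabla P-\tfrac12\rho^2\nabla a-\rho\nabla V\ \text{ in }\Omega,\qquad\int_0^T\!\!\int|w|^2\rho<\infty .
\end{equation}
\end{defn}

The next result uses standard parabolic arguments, which we give in Appendix \ref{app}.

\begin{prop}[existence and bounds]\label{prop:exist}
There is a weak solution, defined for all times, with
\[
\|\rho_t\|_2^2+\int_0^\infty\!\!\int|w|^2\rho\le C,\qquad\|\rho_t\|_\infty\le C\big(1+\min\{t^{-d/(d+2)},\|\rho_0\|_\infty\}\big).
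\]
Under the hypotheses of Corollary \ref{cor:long}, $W_1(\rho_t,\bar\rho\one_\Omega)\le Ce^{-ct}$.
\end{prop}

\subsection{Optimal transport with a truncated cost}
For $R\ge1$, define $\D_R$ like $\D$, with $\min\{|x-y|,R\}$ in place of $\min\{|x-y|,1\}$. This is a metric, and $\D_R\uparrow W_2$ as $R\to\infty$.

\begin{lem}[potentials and the derivative of $\D_R$]\label{lem:OT}
Let $\nu^1,\nu^2\in\PP_2(\Rd)$ be densities, let $\gamma$ be optimal for $\D_R$, and let $\gamma'$ be its restriction to $\{0<|x-y|<R\}$. There are bounded $R$-Lipschitz functions $f,g$, with $\frac12|\cdot|^2-f$ and $\frac12|\cdot|^2-g$ convex, that have the following properties.
\begin{enumerate}[(i)]
\item The marginals of $\gamma'$ are $\nu^1\one_{\{\nabla f\ne0\}}$ and $\nu^2\one_{\{\nabla g\ne0\}}$. For $\gamma'$-a.e.\ $(x,y)$,
\[
\nabla f(x)=x-y=-\nabla g(y),\qquad\det(I-D^2f(x))=\frac{\nu^1(x)}{\nu^2(y)}=\frac1{\det(I-D^2g(y))}.
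\]
Moreover, $D^2f=0$ a.e.\ on $\{\nabla f=0\}$, and likewise for $g$.
\item Suppose that $\nu^1_t,\nu^2_t$ are continuous curves of such densities that solve continuity equations with velocities $v^i\in L^2(d\nu^i_t\,dt)$. Then $\D_R(\nu_t^1,\nu_t^2)$ is absolutely continuous and, for a.e.\ $t$, the potentials at time $t$ satisfy
\[
\frac d{dt}\frac12\D_R(\nu^1_t,\nu^2_t)^2\le\int\nabla f\cdot v^1\,d\nu^1_t+\int\nabla g\cdot v^2\,d\nu^2_t .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take conjugate Kantorovich potentials for the cost $\mathsf c=\min\{\frac12|x-y|^2,\frac12R^2\}$. As infima of translates of $\mathsf c$, they have the stated regularity. For $\gamma$-a.e.\ $(x,y)$, the function $f$ is differentiable at $x$, and $f\le\mathsf c(\cdot,y)-g(y)$ with equality at $x$. Hence $\nabla f(x)=x-y$ if $|x-y|\le R$, and $\nabla f(x)=0$ if $|x-y|\ge R$. The same argument applies to $g$. This identifies the marginals of $\gamma'$.

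We now use McCann's Jacobian equation \cite{McC}, \cite[Theorem 4.8]{Vil}: if the gradient of a convex function $\varphi$ pushes a density $n_1$ to a density $n_2$, then $n_1=n_2(\nabla\varphi)\det D^2\varphi$ holds $n_1$-a.e. Applied to the marginals of $\gamma'$ in both directions, it gives the determinants. The last claim in (i) holds because $D^2f$ is the approximate differential of $\nabla f$.

For (ii), absolute continuity follows from $\D_R\le W_2$. Let $\bar v^i$ be the projection of $v^i$ onto the closure of $\nabla C_c^\infty$ in $L^2(\nu_t^i)$. For a.e.\ $t$, we have $W_2(\nu^i_{t+\tau},(\mathrm{id}+\tau\bar v^i)_\#\nu^i_t)=o(\tau)$ by \cite[Proposition 8.4.6]{AGS}. Push $\gamma$ forward by these two maps. Bound $\mathsf c$ by its quadratic branch for pairs with $|x-y|<R$, and by its constant branch for the others. This gives the inequality with $\bar v^i$ in place of $v^i$. Since the $\nu^i_t$ are densities, $\nabla f$ and $\nabla g$ lie in the closures above, so the projections can be dropped.
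\end{proof}

\section{A positive stress tensor for the regularized energy}\label{sec:stress}
Fix $\mu\in\PP_2(\Rd)$. Let $s=d+3$ and $\lambda=L\ep$, where $L\ge1$ will be chosen below. Define
\[
\eta(x)=c_d\lambda^{-d}\langle x/\lambda\rangle^{-2s},\qquad\tilde\eta(x)=\lambda^{-d}\langle x/\lambda\rangle^{-s},\qquad\omega(x)=\ep^{-d}\langle x/\ep\rangle^{-3s},\qquad\kappa=\eta*\zeta_\ep,
\]
with $c_d$ such that $\int\eta=1$. Set
\[
U=\kappa*\mu=\eta*u,\qquad G=\lambda\big(\tilde\eta*(|\nabla u|^2+u^2)\big)^{1/2},\qquad u_*=\omega*\mu .
\]
Both $U$ and $G$ are smooth and strictly positive.

\begin{prop}[stress tensor]\label{prop:stress}
There is $L=L(d,\zeta)$ such that, for every $\mu$, there are a smooth matrix field $S\ge0$ and a vector field $F$ with
\begin{equation}\label{stress}
\kappa*\big(\mu\,\nabla\zeta_\ep*(au)\big)=\nabla\cdot(aS)+\tfrac12U^2\nabla a+F,\qquad\big|S-\tfrac12U^2I\big|+|F|\le CG(U+G).
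\end{equation}
If $a$ is constant, then $F=0$. If $a$ is constant outside a ball, then $|F|\le C\langle x\rangle^{-1}G(U+G)$.
\end{prop}

\subsection{Preliminaries for the proof}
\begin{lem}[local averages]\label{lem:avg}
With constants independent of $L$, we have
\begin{gather}
\eta(x+z)\le C\langle z/\ep\rangle^{2s}\eta(x),\qquad\kappa+\lambda|\nabla\kappa|+\eta*\omega\le C\eta,\qquad|\nabla\log U|+|\nabla\log G|\le C/\lambda,\label{avg1}\\
\int\eta(\xi-z)|u(z)-U(\xi)|^2\,dz\le CG(\xi)^2,\label{avg2}\\
\eta*(u^2+u_*^2)+\eta*(u_*\mu)\le C(U+G)^2,\label{avg3}\\
\|G\|_2\le C\lambda\|u\|_{H^1},\qquad\ep\|\nabla u\|_2\le C\|u\|_2.\label{avg4}
\end{gather}
\end{lem}

\begin{proof}
The bounds (\ref{avg1}) follow from $\langle x+z\rangle\le2\langle x\rangle\langle z\rangle$, $\lambda\ge\ep$, and $|\nabla\log\eta|+|\nabla\log\tilde\eta|\le C/\lambda$.

The left side of (\ref{avg2}) is a variance, so it equals $\frac12\iint\eta(x)\eta(y)|u(\xi-x)-u(\xi-y)|^2dx\,dy$. For $z=x+t(y-x)$ with $t\in[0,1]$, we have $\eta(x)\eta(y)\le C\tilde\eta(z)\tilde\eta(y-x)$. Write the difference of the values of $u$ as an integral over $t$, and change variables to $(z,z')=(z,y-x)$. This bounds the variance by $C\int|z'|^2\tilde\eta(z')\,dz'\cdot\tilde\eta*|\nabla u|^2(\xi)\le CG(\xi)^2$.

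By (\ref{avg2}), $\eta*u^2\le U^2+CG^2$. Since $\omega\le C\omega*\zeta_\ep$, we have $u_*\le C\omega*u$, and so $\eta*u_*^2\le C\eta*\omega*u^2\le C\eta*u^2$. Both $\eta$ and $u_*$ vary by a bounded factor on balls of radius $\ep$. Hence
\[
\eta(\xi-x)u_*(x)\le C\int\zeta_\ep(z-x)\eta(\xi-z)u_*(z)\,dz,
\]
which gives $\eta*(u_*\mu)\le C\eta*(u_*u)$. This proves (\ref{avg3}). Finally, (\ref{avg4}) follows from the definition of $G$ and from $\ep|\nabla u|\le Cu_*\le C\omega*u$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stress}}
Until $L$ is chosen, all constants are independent of it.

\emph{Step 1: two stresses.} Let $K=\zeta_\ep*\zeta_\ep$ and $\zeta^x=\zeta_\ep(\cdot-x)$. Let $\Gamma_{xy}$ be the vector measure of the oriented segment from $x$ to $y$,
\[
\int X\cdot d\Gamma_{xy}=\int_0^1X(x+t(y-x))\cdot(y-x)\,dt,\qquad\text{so that}\quad\nabla\cdot\Gamma_{xy}=\delta_x-\delta_y .
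\]
Define the matrix measures
\[
\sigma^1_{xy}=\tfrac12\nabla K(x-y)\otimes\Gamma_{xy},\qquad
\sigma^2_{xy}=\tfrac12\zeta^x\zeta^yI+\int\zeta^x(z)\nabla\zeta^y(z)\otimes\Gamma_{xz}\,dz,
\]
and set $S^n=\kappa*\iint\sigma^n_{xy}\,d\mu(x)d\mu(y)$ for $n=1,2$. We compute
\[
\nabla\cdot\sigma^1_{xy}=\tfrac12\nabla K(x-y)(\delta_x-\delta_y),\qquad
\nabla\cdot\sigma^2_{xy}=\tfrac12\nabla(\zeta^x\zeta^y)-\zeta^x\nabla\zeta^y+\nabla K(x-y)\delta_x .
\]
Since $\nabla K$ is odd, the measure $\tau_{xy}=\sigma^1_{xy}-\frac12(\sigma^2_{xy}+\sigma^2_{yx})$ is divergence free, and
\[
\nabla\cdot S^1=\nabla\cdot S^2=\kappa*(\mu\,\nabla K*\mu).
\]

A convolution of radially nonincreasing functions is radially nonincreasing. Thus $\nabla K(x-y)$ is a nonnegative multiple of $y-x$, and $S^1\ge0$. On the other hand, integrating first in $y$,
\[
S^2=\tfrac12(\kappa*u^2)I+\kappa*\iint\zeta^x(z)\nabla u(z)\otimes\Gamma_{xz}\,dz\,d\mu(x).
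\]
By (\ref{avg1}) and the decay of $\zeta$, the last term is bounded by $C\ep\,\eta*(u_*|\nabla u|)$. Also,
\[
|\kappa*u^2-U^2|(\xi)\le C\int\eta(\xi-z)\,|u(z)-U(\xi)|\,(u(z)+U(\xi))\,dz.
\]
The Cauchy--Schwarz inequality, (\ref{avg2}), and (\ref{avg3}) now give
\begin{equation}\label{S2}
\big|S^2-\tfrac12U^2I\big|\le CG(U+G).
\end{equation}

\emph{Step 2: a potential for $S^1-S^2$.} We use the cone construction from the Poincar\'e lemma. Let $\tau$ be a row of $\tau_{xy}$, and define an antisymmetric matrix measure $\Psi$ by
\[
\int\phi\,d\Psi_{jl}=\int\!\!\int_0^1t\,\phi(x+t(z-x))\,dt\,\big[(z-x)_j\,d\tau_l(z)-(z-x)_l\,d\tau_j(z)\big].
\]
For a test field $X$, let $\varphi(z)=\int X\cdot d\Gamma_{xz}$. With $X$ and its derivatives evaluated at $x+t(z-x)$ under the integrals, we have
\[
X_j(z)=\int_0^1\Big(X_j+t\sum_l\partial_lX_j\,(z-x)_l\Big)dt,\qquad
\partial_l\varphi(z)=\int_0^1\Big(X_l+t\sum_j\partial_lX_j\,(z-x)_j\Big)dt .
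\]
Therefore $-\sum_{j,l}\int\partial_lX_j\,d\Psi_{jl}=\int(X-\nabla\varphi)\cdot d\tau=\int X\cdot d\tau$, because $\tau$ is divergence free and has finite moments. In other words, $\tau_j=\sum_l\partial_l\Psi_{jl}$.

By scaling and the rapid decay of $\zeta$ and $\nabla\zeta$,
\[
\int\langle(z-x)/\ep\rangle^{2s+1}\,d|\tau_{xy}|(z)\le C\omega(x-y).
\]
Together with (\ref{avg1}), this gives $\eta*|\Psi|(\xi)\le C\ep\,\eta(\xi-x)\omega(x-y)$. Carry out this construction for each row, integrate against $d\mu(x)d\mu(y)$, and convolve with $\kappa$. By (\ref{avg1}) and (\ref{avg3}), we obtain smooth functions $\Theta_{ijl}=-\Theta_{ilj}$ with
\begin{equation}\label{Theta}
S^1_{ij}-S^2_{ij}=\sum_l\partial_l\Theta_{ijl},\qquad|\Theta|+\lambda|\nabla\Theta|\le C\ep\,\eta*(u_*\mu)\le C\ep(U+G)^2 .
\end{equation}

\emph{Step 3: gluing.} Fix a smooth function $b:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\delta\in(0,1)$, set
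\[
\beta=b\Big(\frac G{\delta U}\Big),\qquad S_{ij}=S^2_{ij}+\sum_l\partial_l(\beta\,\Theta_{ijl}).
\]
By antisymmetry, $\nabla\cdot S=\nabla\cdot S^2$. By (\ref{avg1}), $|\nabla\beta|\le C/\lambda$ independently of $\delta$, so (\ref{Theta}) gives $|S-S^2|\le CL^{-1}(U+G)^2$.

Where $G\ge2\delta U$, we have $S=S^1\ge0$. Where $G\le2\delta U$, we have $|S-\frac12U^2I|\le C(\delta+L^{-1})U^2$ by (\ref{S2}). We now fix $\delta$ and $L$ so that $C(\delta+L^{-1})\le\frac12$. Then $S\ge0$ everywhere. Furthermore, $S=S^2$ where $G\le\delta U$, and $(U+G)^2\le CG(U+G)$ elsewhere. Thus $S$ also satisfies (\ref{S2}).

\emph{Step 4: the weight.} At a point $\xi$, the difference between $\kappa*(\mu\,\nabla\zeta_\ep*(au))$ and $a\nabla\cdot S+U^2\nabla a$ is
\[
\iint\kappa(\xi-x)\zeta^x(z)\Big[(a(z)-a(\xi))\nabla u(z)+u(z)(\nabla a(z)-\nabla a(\xi))+(u(z)-U(\xi))\nabla a(\xi)\Big]d\mu(x)\,dz .
\]
Its modulus is at most
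\[
C\int\eta(\xi-z)u_*(z)\Big[|z-\xi|\,(|\nabla u|+u)(z)+|u(z)-U(\xi)|\Big]dz\le CG(U+G),
\]
by Lemma \ref{lem:avg} and the bound $|z|^2\eta(z)\le C\lambda^2\tilde\eta(z)$. Since
\[
a\nabla\cdot S+U^2\nabla a=\nabla\cdot(aS)+\tfrac12U^2\nabla a-(S-\tfrac12U^2I)\nabla a,
\]
we obtain (\ref{stress}), with $F=0$ for constant $a$. If $a$ is constant outside a ball, then $|a(z)-a(\xi)|+|\nabla a(z)-\nabla a(\xi)|\le C|z-\xi|/\langle\xi\rangle$ and $|\nabla a(\xi)|\le C/\langle\xi\rangle$. This gives the last claim. \qed

\section{A stability estimate that is uniform in $\ep$}\label{sec:stab}
From now on, $L$ is fixed and $\mu$ solves (\ref{reg}). Then $W_2(U_t,\mu_t)\le C\ep$, and $\partial_tU+\nabla\cdot j=0$ with
\begin{equation}\label{flux}
j=\kappa*(\mu v)=-\nabla\cdot(aS)-\tfrac12U^2\nabla a-F-\kappa*(\mu\nabla\zeta_\ep*V)-\kappa*(\mu\nabla V_k).
\end{equation}
By Jensen's inequality, $\int|j|^2/U\le\int|v|^2d\mu$. We begin with the pointwise inequality in which the first order error cancels.

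\begin{lem}[approximate convexity inequality]\label{lem:point}
Let $x,y\in\Rd$ and $\varrho>0$, and let $A$ be symmetric and positive definite with $\det A=U(x)/\varrho$. Set $q=a(x)U(x)$, $p=a(y)\varrho$, and $\theta=\min\{|x-y|,1\}$. If $|x-y|\le1$, then, with all functions evaluated at $x$,
\begin{equation}\label{point}
aS:(I-A)+\big(\tfrac12U^2\nabla a+F\big)\cdot(y-x)\le U\big(\tfrac12(p-q)+Cp\,\theta^2\big)+CG^2 .
\end{equation}
The restriction $|x-y|\le1$ can be dropped if $a$ is constant. It can also be dropped if $a$ is constant outside a ball, $\Omega$ is bounded, and $y\in\Omega$.
\end{lem}

\begin{proof}
In each of the three situations, (T) and Proposition \ref{prop:stress} give
\begin{equation}\label{taylor}
\nabla\log a(x)\cdot(y-x)\le\log\frac{a(y)}{a(x)}+C\theta^2,\qquad|F||x-y|\le CG(U+G)\theta\le U^2\theta^2+CG^2 .
\end{equation}
Write the symmetric part of $S$ as $\frac12U^2M$. Choose $c_0>0$ so that $G\le c_0U$ implies $|M-I|\le CG/U\le\frac12$.

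Suppose first that $G>c_0U$. Since $S:A\ge0$, the left side of (\ref{point}) is at most $C(U+G)^2\le CG^2$. As $Uq\le CG^2$ too, (\ref{point}) follows.

Suppose now that $G\le c_0U$. The eigenvalues of $MA$ are positive, so $\tr(MA)\ge d+\log\det(MA)$. Hence
\[
M:(I-A)\le(\tr M-d-\log\det M)-\log\det A\le C\frac{G^2}{U^2}+\log\frac\varrho U,
\]
because the term in parentheses vanishes to second order at $M=I$. By (\ref{taylor}), the left side of (\ref{point}) is therefore at most $\frac12Uq\log(pe^{C\theta^2}/q)+CG^2$. We conclude using $q\log(p'/q)\le p'-q$ and $\theta\le1$.
\end{proof}

\begin{thm}[stability]\label{thm:stab}
Let $\mu$ be any solution of (\ref{reg}) in $\PP_2(\Rd)$, and let $\rho$ be any weak solution of (\ref{pde}). For a.e.\ $t$,
\begin{equation}\label{stab}
\frac d{dt}\D(U,\rho)^2\le C(1+\|\rho\|_\infty)\,\D(U,\rho)^2+C\ep^2\big(1+\|u\|_{H^1}^2\big)+C\mathcal R,
\end{equation}
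where
\[
\mathcal R=\ep^2\Lambda_k\,\mu(\Omega^c)+\min\big\{\|\rho\|_\infty U(\Omega^c),\|\rho\|_2^2\big\}+\Xi\Big(\int\min\{\delta_\Omega,1\}^2U\Big)^{1/2},\qquad\Xi^2=\int(1+\rho^2+|w|^2)\rho .
\]
If $\Omega=\Rd$, then $\mathcal R=0$. If in addition $\bar\rho$ is constant, then (\ref{stab}) holds for $\D_R$, uniformly in $R$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:OT} with $\nu^1=U$ and $\nu^2=\rho$. We must bound $\int\nabla f\cdot j+\int\nabla g\cdot w\rho$, where the fluxes are given by (\ref{flux}) and (\ref{flux0}). We write $q=a(x)U(x)$ and $p=a(y)\rho(y)$.

\emph{Step 1: the potentials.} We have $|\nabla\zeta_\ep*V(z)-\nabla V(x)|\le C(\ep+|x-z|)$ and $\int|\nabla f|^2U\le\D^2$. So the terms containing $V$ contribute at most
\[
-\int(x-y)\cdot(\nabla V(x)-\nabla V(y))\,d\gamma'+C\ep\D\le C\D^2+C\ep^2 .
\]
For $y\in\Omega$, both $V_k(y)$ and $\nabla V_k(y)$ vanish. Convexity and the Lipschitz bound on $\nabla V_k$ then give $(y-z)\cdot\nabla V_k(z)\le-V_k(z)-|\nabla V_k(z)|^2/(2\Lambda_k)$. Therefore
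\begin{equation}\label{wall}
(y-x)\cdot\nabla V_k(z)\le-V_k(z)+\tfrac12\Lambda_k|x-z|^2\,\one_{\Omega^c}(z).
\end{equation}
For a.e.\ $x$, the vector $-\nabla f(x)$ is either zero or of the form $y-x$ with $y\in\Omega$. Integrating against $\kappa(x-z)\,d\mu(z)\,dx$ shows that $V_k$ contributes at most $C\ep^2\Lambda_k\mu(\Omega^c)$.

\emph{Step 2: the diffusion of $U$.} The distributional Hessian of $f$ is at most $I$, and its singular part is nonpositive. Also, $S\ge0$, and both $S$ and $\nabla\cdot(aS)$ are integrable. Integration by parts with a cutoff therefore gives $-\int\nabla f\cdot\nabla\cdot(aS)\le\int aS:D^2f\,dx$. The integrand vanishes a.e.\ on $\{\nabla f=0\}$. On the complement, apply Lemma \ref{lem:point} with $A=I-D^2f(x)$ and $\varrho=\rho(y)$. The first three terms of (\ref{flux}) thus contribute at most
\begin{equation}\label{Upart}
\int\big(\tfrac12(p-q)+Cp|x-y|^2\big)\,d\gamma'+C\|G\|_2^2 .
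\end{equation}

\emph{Step 3: the diffusion of $\rho$.} Let $Y=\mathrm{id}-\nabla g$, and let $\Pi$ be the projection onto $\overline\Omega$. Both are gradients of convex functions. Let $Y_\delta$ and $\Pi_\delta$ be their convolutions with an even, compactly supported mollifier of width $\delta$. Since $\Pi_\delta$ takes values in $\overline\Omega$, the field $\Pi_\delta(Y_\delta(y))-y$ has nonpositive outward normal component on $\partial\Omega$. It is also bounded and Lipschitz on $\Omega$. Hence
\[
\int_\Omega(\Pi_\delta(Y_\delta)-y)\cdot\nabla P\,dy\le\int_\Omega P\,\big(d-\tr(D\Pi_\delta(Y_\delta)DY_\delta)\big)\,dy .
\]
The trace is nonnegative, and it converges to $d-\Delta g$ a.e.\ on $\{Y\in\Omega\}$. By Fatou's lemma,
\[
-\int_\Omega\nabla g\cdot\nabla P\le\int_{\{Y\in\Omega\}}P\Delta g+d\int_{\{Y\notin\Omega\}}P+\int_\Omega\delta_\Omega(Y)|\nabla P| .
\]
The set $\{\nabla g=0\}$ contributes nothing to the right side. Elsewhere, $Y(y)=x$ for $\gamma'$-a.e.\ $(x,y)$. By (\ref{flux0}), $|\nabla P|\le C\rho(1+\rho+|w|)$, so the last integral is at most $C\mathcal R$. We also have
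\begin{equation}\label{out}
\int_{\{Y\notin\Omega\}}a\rho^2=\int_{\{x\notin\Omega\}}p\,d\gamma'\le C\mathcal R .
\end{equation}
Next, $\Delta g\le-\log\det(I-D^2g)=\log(U(x)/\rho(y))$. Using (\ref{taylor}) with $x$ and $y$ exchanged, we find, $\gamma'$-a.e.,
\[
\frac{P\Delta g-\frac12\rho^2\nabla a\cdot\nabla g}{\rho}(y)\le\frac p2\Big(\log\frac qp+C|x-y|^2\Big)\le\frac12(q-p)+Cp|x-y|^2 .
\]
On $\{Y\notin\Omega\}$, we bound the term containing $\nabla a$ by (\ref{out}). So the first two terms of (\ref{flux0}) contribute at most
\begin{equation}\label{rhopart}
\int_{\{x\in\Omega\}}\big(\tfrac12(q-p)+Cp|x-y|^2\big)\,d\gamma'+C\mathcal R .
\end{equation}

\emph{Step 4: conclusion.} Add (\ref{Upart}) and (\ref{rhopart}). The terms $\pm\frac12(p-q)$ cancel on $\{x\in\Omega\}$. On $\{x\notin\Omega\}$, we use $p-q\le p$ and (\ref{out}). Finally, $p\le C\|\rho\|_\infty$ and $\|G\|_2\le C\ep\|u\|_{H^1}$. This proves (\ref{stab}). When $\Omega=\Rd$ and $a$ is constant, none of the constants depends on the truncation radius.
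\end{proof}

\section{An $H^1$ bound on the mollified gradient flow}\label{sec:H1}
\begin{thm}[$H^1$ bound for densities and particles]\label{thm:H1}
Let $\ep^2\Lambda_k\le1$. The inequality
\begin{equation}\label{H1}
\G:=\ep^2\int_0^T\|u_t\|_{H^1}^2\,dt\le C\Big(\ep^2\mathcal H+\ep^2(1+T)\B+\ep^2\Lambda_k\int_0^T\mu_t(\Omega^c)\,dt\Big)
\end{equation}
holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\mu_0$ is a density, and $\mathcal H=(\int\mu_0\log\mu_0)_+$.
\item $\mu_0=\frac1N\sum_i\delta_{X^i_0}$ with $X_0$ outside a Lebesgue null set, and $\mathcal H=Z(X_0)_++T/(N\ep^{d+2})$. Here $Z$ is a function on $\R^{dN}$, determined by the dynamics, with $\int e^{NZ}dX_0=1$.
\item $\mu_0$ is as in Theorem \ref{thm:part}(c), and $\mathcal H=\log(2M_0)+TM_0h\ep^{-3}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu$ be a measure of mass at most one that does not charge the null set where $\nabla V_k$ fails to be differentiable. Set $\tilde u=\zeta_\ep*\nu$. Integration by parts and Young's inequality give
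\begin{equation}\label{div}
\begin{split}
\int\nabla\cdot v\,d\nu&\ge\int\nabla\tilde u\cdot\nabla(au)-C-d\Lambda_k\nu(\Omega^c)\\
&\ge c\|u\|_{H^1}^2-C\B-C\|\nabla\tilde u-\nabla u\|_2^2-d\Lambda_k\nu(\Omega^c).
\end{split}
\end{equation}
We bound the time integral of the left side using two facts. First, the flow of a Lipschitz field satisfies Liouville's formula for a.e.\ initial point. Second, comparison with $e^{-\pi|x|^2}$ shows that $\int\nu\log\nu\ge-1-\pi M_2(\nu)$.

(i) Take $\nu=\mu_t$. By Liouville's formula and (\ref{energy}),
\[
\int_0^T\!\!\int\nabla\cdot v\,d\mu_t\,dt=\int\mu_0\log\mu_0-\int\mu_T\log\mu_T\le\mathcal H+C(1+T)\B .
\]

(ii) Again take $\nu=\mu_t$. Let $\Phi_t$ be the flow of the particle system on $\R^{dN}$. The divergence of the velocity of the $i$th particle with respect to $X^i$ is
\[
(\nabla\cdot v)(X^i)-\frac1N\int|\nabla\zeta_\ep(X^i-z)|^2a(z)\,dz,
\]
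where the second term comes from the dependence of $\mu$ on $X^i$. So, for a.e.\ $X_0$,
\[
\int_0^T\!\!\int\nabla\cdot v\,d\mu_t\,dt\le Z(X_0)+\pi M_2(\mu_T)+\frac{CT}{N\ep^{d+2}},\qquad Z:=\frac1N\big(\log\det D\Phi_T-\pi|\Phi_T|^2\big).
\]
The change of variables $X=\Phi_T(X_0)$ gives $\int e^{NZ}dX_0=\int e^{-\pi|X|^2}dX=1$.

(iii) Let $n=\lfloor1/(2M_0h)\rfloor\ge3$, and let $Y_j(t)$ be the $j/n$-quantile of $\mu_t$, for $1\le j\le n-1$. The flow of $v$ is increasing, so $\dot Y_j=v(Y_j)$. At time zero,
\[
\frac1n\le\mu_0([Y_j,Y_{j+1}])\le M_0(Y_{j+1}-Y_j)+\frac1{2n}.
\]
Let $\nu_t$ spread mass $1/n$ uniformly over each interval $(Y_j,Y_{j+1})$. Then $\nu_0\le2M_0$, and
\[
-\frac d{dt}\int\nu_t\log\nu_t=\frac1n\sum_j\frac{v(Y_{j+1})-v(Y_j)}{Y_{j+1}-Y_j}=\int v'\,d\nu_t .
\]
Since the quantile function is monotone, $M_2(\nu_t)\le\frac2n\sum_jY_j^2\le4M_2(\mu_t)$. Hence $\int_0^T\!\int v'\,d\nu_t\,dt\le\log(2M_0)+C(1+T)\B$.

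The distribution functions of $\nu_t$ and $\mu_t$ differ by at most $2/n$. Thus $\nu_t(\Omega^c)\le\mu_t(\Omega^c)+4/n$, and
\[
\|\tilde u'-u'\|_2^2\le\|\tilde u'-u'\|_1\|\tilde u'-u'\|_\infty\le2\|\zeta_\ep'\|_1\cdot\frac2n\|\zeta_\ep''\|_1\le\frac C{n\ep^3}.
\]
We conclude from (\ref{div}), since $1/n\le4M_0h$ and $\Lambda_k\le\ep^{-3}$.
\end{proof}

\section{Convergence of the gradient flows as $\ep\to0$ and $k\to+\infty$}\label{sec:conv}
\subsection{Mass outside the domain}
Every point of $\Omega^c$ lies in a half-space disjoint from $\Omega$, and $\kappa$ is even. Therefore
\begin{equation}\label{half}
\mu(\Omega^c)\le2U(\Omega^c).
\end{equation}

\begin{lem}[boundary layer]\label{lem:layer}
Let $\Omega$ be bounded and $r=\ep+\ell_k$. Then
\[
\int\min\{\delta_\Omega,1\}^2U_t\le Cr^2\B,\qquad\int_0^TU_t(\Omega^c)\,dt\le C(1+T)r\B+C(rT\G)^{1/2}.
\]
\end{lem}

\begin{proof}
By (\ref{ell}) and convexity, $\min\{\delta_\Omega,1\}^2\le\ell_k^2(1+V_k)$. Together with (\ref{energy}) and $W_2(U,\mu)\le C\ep$, this gives the first bound.

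For the second, test (\ref{flux}) with a Lipschitz semiconvex function $\psi$. By (\ref{energy}) and (\ref{avg4}), we have $\int(U+G)^2\le C\B$ and $W_1(U_0,U_T)\le C(T\B)^{1/2}$. Hence
\begin{equation}\label{virial}
\Big|\int_0^T\Big(\int aS:D^2\psi-\int(\kappa*\nabla\psi)\cdot\nabla V_k\,d\mu\Big)dt\Big|\le C\|\nabla\psi\|_\infty(1+T)\B,
\end{equation}
where $D^2\psi$ now denotes the distributional Hessian. We make two choices of $\psi$.

Translate so that $\Omega$ contains a ball around the origin. By monotonicity of $\nabla V_k$, we then have $x\cdot\nabla V_k\ge c|\nabla V_k|$. First take $\psi=\langle x\rangle$, whose Hessian is bounded. The function $\kappa*\psi$ is radial and convex, and it is uniformly convex on the unit ball. So its gradient is $x$ times a factor that is at least $c/\langle x\rangle$. Thus (\ref{virial}) gives
\begin{equation}\label{force}
\int_0^T\!\!\int\langle x\rangle^{-1}|\nabla V_k|\,d\mu\,dt\le C(1+T)\B .
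\end{equation}
Where $\ell_k\le\delta_\Omega\le1$, we have $|\nabla V_k|\ge V_k/\delta_\Omega\ge1/\ell_k$. Also, $\mu(\delta_\Omega>1)\le C\ell_k^2\B$. Therefore
\begin{equation}\label{far}
\int_0^T\mu_t(\delta_\Omega>\ell_k)\,dt\le C(1+T)r\B .
\end{equation}

Next, let $\sd$ be the signed distance to $\partial\Omega$, negative inside. It is convex, with $|\nabla\sd|=1$ a.e. Set $\mathsf m=\langle\sd/r\rangle^{-2}$. Define $\phi$ by $\phi''=r^{-1}\langle\cdot/r\rangle^{-2}$ and $\phi'(-\infty)=\phi(0)=0$, so that $0\le\phi'\le\pi$. Fix a nonnegative $\chi\in C_c^\infty$ equal to one on $\{\sd\le2\}$, and take $\psi=\chi\,\phi(\sd)$. Then
\[
\|\nabla\psi\|_\infty\le C,\qquad|\kappa*\nabla\psi|\le C\langle x\rangle^{-1},\qquad D^2\psi\ge r^{-1}\chi\,\mathsf m\,\nabla\sd\otimes\nabla\sd-CI .
\]
By Proposition \ref{prop:stress}, $S\ge0$ and $S:(\nabla\sd\otimes\nabla\sd)\ge\frac14U^2-CG^2$. So (\ref{virial}) and (\ref{force}) give
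\begin{equation}\label{near}
\int_0^T\!\!\int\chi\,\mathsf m\,U^2\le C(1+T)r\B+C\G .
\end{equation}

On $\{\sd\le\ell_k\}$, Chebyshev's inequality gives $\kappa*\one_{\Omega^c}\le C\mathsf m$. On the same set, $\mathsf m\le C\kappa*(\chi\mathsf m)$, because $\mathsf m$ varies by a bounded factor on balls of radius $\ep$. Finally, $\int\chi\mathsf m\le Cr$ by the coarea formula. Hence
\[
U(\Omega^c)\le\mu(\delta_\Omega>\ell_k)+C\int\chi\,\mathsf m\,U\le\mu(\delta_\Omega>\ell_k)+C\Big(r\int\chi\,\mathsf m\,U^2\Big)^{1/2}.
\]
Integrate in time and use (\ref{far}) and (\ref{near}).
\end{proof}

\subsection{Rates of convergence}
\begin{prop}[error estimate for general initial data]\label{prop:master}
In the setting of Theorem \ref{thm:main}(i) or (ii), let $\rho$ be the solution from Proposition \ref{prop:exist}. Let $\mu$ be any solution of (\ref{reg}) that satisfies (\ref{H1}). Then
\[
\sup_{t\le T}\D(\mu_t,\rho_t)^2+\G+\int_0^T\mu_t(\Omega^c)\,dt\le C_T\big(\D(\mu_0,\rho_0)^2+\ep^2\mathcal H+\err^2\B\big).
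\]
If $\Omega=\Rd$ and $\bar\rho$ is constant, $\D$ may be replaced by $W_2$.
\end{prop}

\begin{proof}
We claim that
\[
\G+\int_0^TU_t(\Omega^c)\,dt\le C\ep^2\mathcal H+C(1+T)\err^2\B .
\]
If $\Omega=\Rd$, this is (\ref{H1}). If $\Omega$ is bounded, then $\err^2=r$. Insert (\ref{half}) and Lemma \ref{lem:layer} into (\ref{H1}), and absorb $(rT\G)^{1/2}$ by Young's inequality. This proves the claim.

By Proposition \ref{prop:exist}, $\int_0^T(\|\rho\|_\infty+\Xi^2)\,dt\le C(1+T)$, and $\|\rho\|_\infty\le C$ in the bounded case. Together with Lemma \ref{lem:layer}, this shows that $\int_0^T\mathcal R\,dt$ obeys the bound in the claim. Now apply Gronwall's inequality to (\ref{stab}), and use $W_2(U,\mu)\le C\ep$. For the last statement, use $\D_R$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\mu_0=\rho_0$, we have $\B\le C$ and, in Theorem \ref{thm:H1}(i), $\mathcal H\le\|\rho_0\|_2^2$. So (i) and (ii) follow from Proposition \ref{prop:master} and (\ref{DW}).

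For (iii), we first show that $\sup_{t\le T}U_t(\Omega^c)\to0$. By (\ref{energy}), the measures $\mu_t$ with $t\le T$ are tight. Let $\nu$ be a narrow limit point as $k\to\infty$ and $\ep\to0$, along any sequence of times. By (\ref{energy}) and (C), $\nu$ is supported in $\overline\Omega$. It is also the limit of the corresponding densities $U_t$, which are bounded in $L^2$. So $\nu$ has a density and does not charge the closed set $\Omega^c$. The Portmanteau theorem gives the claim.

Now let $\rho$ be any weak solution. By (\ref{H1}) and (\ref{half}), $\G\to0$. By Definition \ref{def:weak}, $\|\rho\|_\infty$ and $\Xi$ are integrable in time, so $\int_0^T\mathcal R\,dt\to0$. Theorem \ref{thm:stab}, Gronwall's inequality, and (\ref{DW}) give (iii). Every weak solution is thus the limit of one and the same sequence, which proves uniqueness.
\end{proof}

\begin{rem}[mollifiers that are merely even]\label{rem:even}
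Suppose that radial monotonicity in (M) is weakened to evenness. Then (\ref{S2}) still holds, so $S=S^2+C_1G^2I$ satisfies $S\ge0$ for large $C_1$. This choice adds to $F$ a term of size $O(G^2/\ep)$, by (\ref{avg1}). Hence (\ref{stab}) holds for $\D$ with $\ep\|u\|^2_{H^1}$ in place of $\ep^2\|u\|_{H^1}^2$. The same proofs give Theorem \ref{thm:main}(i) in $W_1$ with the rate $\ep^{1/2}$, and (iii) under the condition $\ep\Lambda_k\le1$.
\end{rem}

\subsection{Extension to particle initial data}
\begin{proof}[Proof of Theorem \ref{thm:part}]
Part (c) follows from Theorem \ref{thm:H1}(iii) and Proposition \ref{prop:master}. For (b), use Theorem \ref{thm:H1}(ii), and let $\mathcal N$ be the union of its null set and $\{Z>H\}$. Since $\int e^{NZ}=1$, this set has measure at most $e^{-NH}$.

For (a), let $Z'=NZ(X_0)-\sum_i\log\rho_0(X_0^i)$. Then $\EE Z'_+\le\EE e^{Z'}\le1$, so
\[
\EE Z_+\le\frac1N+\int\rho_0(\log\rho_0)_+\le1+\|\rho_0\|_2^2 .
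\]
By independence, $\EE\|\zeta_\ep*\mu_0\|_2^2\le\|\rho_0\|_2^2+\|\zeta\|_2^2/(N\ep^d)$, so $\EE\B\le C$. Take expectations in Proposition \ref{prop:master}. Then pass to $W_1$ using (\ref{DW}), (\ref{energy}), and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Long-time behavior}
We show that the energy is almost minimal at one large time. Since the energy decreases, the solution then stays near the target.

\begin{proof}[Proof of Corollary \ref{cor:long}]
Let $\rho_\infty=\bar\rho\one_\Omega$ and $r=\ep+\ell_k\le3k^{-1/2}$. By (\ref{energy}), for all $t\ge0$,
\begin{equation}\label{tails}
\int\delta_\Omega^2\,d(\mu_t+u_t+U_t)\le Cr^2\B,\qquad M_2(\mu_t)\le C\B .
\end{equation}
Fix $T\ge1$. Let $\Delta$ be the right side in Proposition \ref{prop:master}, plus $e^{-cT}$. For $y\in\Omega$, we have $|x-y|^2\le C(\min\{|x-y|,1\}^2+\delta_\Omega(x)^2)$. So Propositions \ref{prop:exist} and \ref{prop:master} and (\ref{tails}) give $W_2(U_t,\rho_\infty)^2\le C\Delta$ on $[T-1,T]$.

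Let $\mathrm{id}-\nabla f$ be the Brenier map from $U_t$ to $\rho_\infty$. For a.e.\ $t$, we have $\frac d{dt}\frac12W_2(U,\rho_\infty)^2=\int\nabla f\cdot j$ by \cite[Theorem 8.4.7]{AGS}. Since $|\nabla f|\le C\langle x\rangle$ and $\nabla\cdot(aS)$ has a finite first moment, we may integrate by parts as in Step 2 of Theorem \ref{thm:stab}. Apply (\ref{wall}) and the last case of Lemma \ref{lem:point}, in which now $p=1$. This gives
\[
\frac d{dt}\frac12W_2(U,\rho_\infty)^2\le\frac12-\frac12\int aU^2-\int V_k\,d\mu+CW_2(U,\rho_\infty)^2+C\|G\|_2^2+C\mu(\Omega^c).
\]
Integrate over $[T-1,T]$. Using $\|U-u\|_2\le C\ep\|\nabla u\|_2$ and the monotonicity of the energy, we obtain
\[
\F_{\ep,k}(\mu_t)-\tfrac12\le C\big(\Delta+(\B\Delta)^{1/2}\big)\qquad\text{for all }t\ge T.
\]
Expanding the square gives $\frac12\int_\Omega a(u-\bar\rho)^2\le\F_{\ep,k}(\mu)-\frac12+u(\Omega^c)$. Split $\Omega^c$ at $\delta_\Omega=r^{4/5}$, and use the $L^2$ bound on the near part and (\ref{tails}) on the far part. This yields $u(\Omega^c)\le Cr^{2/5}\B$. Since $\D(u,\rho_\infty)^2\le\|u-\rho_\infty\|_1$, we conclude that
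\[
\sup_{t\ge T}\D(\mu_t,\rho_\infty)^2\le Cr^{2/5}\B+C\big(\Delta+(\B\Delta)^{1/2}+r^{2/5}\B\big)^{1/2}.
\]

Let $\vartheta=(k^{-1}+(N\ep^d)^{-1})^{1/(d+1)}$. By (\ref{FG}) and the proof of Theorem \ref{thm:part}(a), we have $\EE\B\le C$ and $\EE\Delta\le Ce^{CT}\vartheta+e^{-cT}$. Choose $T=1+c'|\log\vartheta|$ with $c'$ small. Then $\EE\Delta$ is bounded by a constant times a positive power of $\vartheta$. The same is true of $\EE\sup_{t\ge0}\D(\mu_t,\rho_t)^2$: use Proposition \ref{prop:master} for $t\le T$, and the last display with Proposition \ref{prop:exist} for $t\ge T$. Finally, pass to $W_1$ by (\ref{DW}) and (\ref{tails}). For $\mu_0=\rho_0$, the argument is the same with $\vartheta=k^{-1/2}$.
\end{proof}

\section{Examples showing sharpness}\label{sec:sharp}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $Q(t,x)$ be a Barenblatt solution of $\partial_tQ=\frac12\Delta Q^2$ with unit mass, shifted in time so that $Q(0,\cdot)$ is bounded. Choose $R$ so that $Q(t,\cdot)$ is supported in $B_R$ for $t\le1$. For $\sigma=1/n$, the function
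\[
\rho_t(x)=\sum_{j\in\{1,\dots,n\}^d}Q\big(t/\sigma^2,\ x/\sigma-4Rj\big)
\]
is the weak solution on $[0,\sigma^2]$, since the summands have disjoint supports. Testing with the distance to $4R\sigma\mathbb Z^d$ gives
\[
W_1(\rho_{\sigma^2},\rho_0)\ge c_1\sigma,\qquad c_1=\int|x|\,(Q(1,x)-Q(0,x))\,dx>0.
\]
For the regularized flow, $\|v\|_\infty\le C\ep^{-1}\|\mu\|_\infty$ and $\|\nabla\cdot v\|_\infty\le C\ep^{-2}\|\mu\|_\infty$. So $\|\mu_t\|_\infty\le2\|\rho_0\|_\infty$ for $t\le c\ep^2$, and for such times $W_1(\mu_t,\rho_0)\le Ct/\ep$. Take $\sigma$ comparable to a small multiple of $\ep$. Then $W_1(\mu_{\sigma^2},\rho_{\sigma^2})\ge c_1\sigma-C\sigma^2/\ep\ge c\ep$.

(ii) Let $\rho_0$ be uniform on $[0,8m]^d$, and let $x_j=8\ep j$ for $j\in\{1,\dots,mn\}^d$. Suppose that $\mu_0$ consists of one cluster of mass $(mn)^{-d}\le\ep^d$ in each ball $B_\ep(x_j)$. While the clusters stay in the balls $B_{3\ep}(x_j)$, they do not interact with each other. Each then keeps its center of mass, and the velocity it generates has Lipschitz constant at most $C_1\ep^{-2}$.

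Consequently, if the initial diameters are at most $\sigma=\ep e^{-C_1/\ep^2}$, the clusters stay in $B_{2\ep}(x_j)$ up to time one. Then $\B\le C$ and $\D(\mu_t,\rho_0)\le C\ep$ for $t\le1$. But $\rho_1\ne\rho_0$, because $M_2(\rho_t)$ is strictly increasing.

With one particle per cluster, $N\ep^d=m^d$, and these configurations have volume $N!\,|B_\ep|^N\ge e^{-CN}$. If instead $N$ is any multiple of $(mn)^d$, place equally many particles in each ball $B_{\sigma/2}(x_j)$. These configurations have volume at least $|B_{\sigma/2}|^N\ge e^{-CN/\ep^2}$.
\end{proof}

\appendix
\section{Weak solutions of the weighted porous medium equation}\label{app}
\begin{proof}[Proof of Proposition \ref{prop:exist}]
Suppose first that $\Omega$ and $\rho_0$ are bounded. Set $A_\delta(p)=\min\{\max\{p,\delta\},1/\delta\}$. Linear theory and Schauder's fixed point theorem give a solution $p\in L^2_tH^1_x$ of the Neumann problem
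\[
\bar\rho\,\partial_tp=\nabla\cdot(\bar\rho A_\delta(p)\nabla q),\qquad q=p+V,\qquad p(0)=a\rho_0 .
\]
The equation for $q$ has no lower order terms, so $\|q(t)\|_\infty\le\|q(0)\|_\infty$. Define $E_\delta$ by $E_\delta''=1/A_\delta$ and $E_\delta(1)=E_\delta'(1)=0$. Testing with $q$ and with $E_\delta'(p)$ gives
\[
\frac d{dt}\int\bar\rho\big(\tfrac12p^2+pV\big)=-\int\bar\rho A_\delta(p)|\nabla q|^2,\qquad\frac d{dt}\int\bar\rho E_\delta(p)=-\int\bar\rho\,\nabla p\cdot\nabla q .
\]
On bounded time intervals, it follows that $\nabla p$ is bounded in $L^2$ and that $\int p_-^2=O(\delta)$. By the Aubin--Lions lemma, we may let $\delta\to0$. The limit $p\ge0$ is bounded and lies in $L^2_tH^1_x$. Then $\rho=\bar\rho p$ is a weak solution with $w=-\nabla q$. It satisfies the energy bound and $\|\rho_t\|_\infty\le C(1+\|\rho_0\|_\infty)$.

For the smoothing bound, fix $\theta>0$ and set $z=(q-\|V\|_\infty-\theta)_+$. Then $z\le p$, so $\|z\|_1\le C$. Also, $p\ge\theta$ on $\{z>0\}$. Testing with powers of $z$ gives
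\[
\frac d{dt}\int\bar\rho z^n\le-2\theta\int\bar\rho\,|\nabla z^{n/2}|^2\qquad\text{for }n\ge2.
\]
The cone condition gives the inequality $\|\phi\|_2^{2+4/d}\le C\|\phi\|_{H^1}^2\|\phi\|_1^{4/d}$ on $\Omega$. From these facts, Nash's iteration \cite[Section 1]{FS} yields $\|z(t)\|_\infty\le C(1+(\theta t)^{-d/2})$. At a given time $t$, take $\theta=t^{-d/(d+2)}$.

In general, solve on $\Omega\cap B_R$ with initial data proportional to $\min\{\rho_0,R\}\one_{B_R}$. By convexity, these domains satisfy a common cone condition for large $R$, so the energy and $L^\infty$ bounds are uniform. The energy bound gives equicontinuity in $W_2$ and bounds $\nabla p^{3/2}$ in $L^2$. So a subsequence converges narrowly at each time, and strongly in $L^2_{\rm loc}((0,\infty)\times\Omega)$. We pass to the limit in the continuity equation and in (\ref{flux0}), using the lower semicontinuity of $\iint|w|^2\rho$. The identity (\ref{flux0}) then shows that $\nabla P\in L^1(\Omega)$ for a.e.\ $t$.

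For the decay, we use the entropy argument of \cite{Che}. Under the hypotheses of Corollary \ref{cor:long}, test with $\log(p+\sigma)$ and let $\sigma\to0$. Poincar\'e's inequality on $\Omega$ gives
\[
\frac d{dt}\int_\Omega\bar\rho\,(p\log p-p+1)=-\int_\Omega\bar\rho|\nabla p|^2\le-c\int_\Omega\bar\rho(p-1)^2\le-c\int_\Omega\bar\rho\,(p\log p-p+1).
\]
Since $\Omega$ is bounded, Pinsker's inequality completes the proof.
\end{proof}

\end{document}
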